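\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ex}{e^{\langle x,\xi\rangle}}

\title{Multi-Soliton Baker--Akhiezer Modules of Minimal Rank\\ on Rational Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Melnik and Mironov obtained a free Baker--Akhiezer module of rank $n$ on an $n$-dimensional rational variety by gluing one pair of hypersurfaces. The resulting commuting operators depend on a single exponential. We glue an arbitrary number $g$ of pairs, keeping the variety rational, the rank equal to $n$, and the poles of the generators simple. The coefficients of the operators involve $g$ prescribed exponentials, none of which can be removed by a change of basis. In particular, they can depend on all $n$ variables. We also prove that $n$ is the least possible rank for this class of spectral data: a free module of smaller rank has a basis in which all coefficients are constant.
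\end{abstract}

\section{Introduction}

Baker--Akhiezer modules (BA-modules) are Nakayashiki's extension \cite{N1,N2} of the Baker--Akhiezer function to spectral varieties of dimension $n>1$. Such a module $M$ is a space of functions $\psi(x,p)$, where $x\in\C^n$ and $p$ runs over a projective variety $X$, with a prescribed exponential singularity along a divisor $Y$. It carries commuting actions of two rings. One is $\cD=\cO[\partial_1,\dots,\partial_n]$, where $\partial_i=\partial/\partial x_i$ and $\cO$ is the ring of germs of holomorphic functions at a point $x_0$. The other is the ring $A$ of regular functions on $X\setminus Y$. If $M$ has a basis $\Psi=(\psi_1,\dots,\psi_N)^\top$ over $\cD$, then the equation
\[
D(\lambda)\Psi=\lambda\Psi,\qquad \lambda\in A,
\]
realizes $A$ as a commutative ring of $N\times N$ matrix differential operators.

Several families of free BA-modules have been found. A principally polarized Abelian variety with smooth theta divisor carries one of rank $n!$ \cite{N1}. Intersections of shifted theta divisors in an Abelian variety of dimension $m>n$ give rank $m!$ \cite{CMN}. Rothstein \cite{R1,R2} derived freeness from a cohomology vanishing condition. He showed that it can be met on a Cohen--Macaulay variety if $Y$ is a large multiple of an ample divisor; the rank is then the degree $Y^n$.

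Rational examples of small rank were constructed by Mironov \cite{M} for $n=2$, and by Melnik and Mironov \cite{MM} for all $n$. The main theorem of \cite{MM} concerns the variety $\Gamma$ obtained by gluing two fibres of $\CP^1\times\CP^{n-1}\to\CP^1$. It says that, for general data, the BA-module of $\Gamma$ is free of rank $n$ and is generated by functions with a simple pole. A difference analogue is given in \cite{MN}. These are one-soliton examples: the coefficients can be taken to be rational functions of one exponential $e^{\langle c,x\rangle}$, so they depend on only one linear combination of the variables.

We prove the same conclusion with any number of solitons, on varieties that are still birational to $\CP^1\times\CP^{n-1}$ (Theorem~\ref{T2}). To our knowledge, for $n\ge3$ no BA-module of this kind was known to have rank $n$ and coefficients depending on all the variables. We then show that the rank cannot be lowered on any spectral variety, rational or not (Theorem~\ref{T3}).

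Some of the tools come from earlier work. Passing to the graded module is the method of \cite{N1,R2}. The module of logarithmic forms used below is that of Dolgachev and Kapranov \cite{DK}. The lower bound adapts the argument of Gaffney and Lazarsfeld \cite{GL} on branched coverings of projective space. Conditions along hypersurfaces in the spectral variable also appear in the scalar constructions of Chalykh and Veselov \cite{CV} and of Berest and Kasman \cite{BK}, which use a different class of spectral data (see Remark~\ref{R2}).

Section~\ref{S2} contains the definitions and statements, and Sections~\ref{S3}--\ref{S5} contain the proofs. Section~\ref{S6} gives an explicit example for every $n$. The Appendix constructs the glued spaces as projective varieties.

\section{Main results}\label{S2}

Throughout, $n\ge2$, and varieties are reduced and irreducible. We use homogeneous coordinates $(\xi_0:\dots:\xi_n)$ on $\CP^n$, and put $\xi_0=1$ in affine formulas. Translations of $\C^n$ extend to $\CP^n$ and fix the hyperplane $\xi_0=0$ pointwise.

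By \emph{spectral data} we mean a triple $(X,\xi,F)$, where
\begin{itemize}\itemsep=0pt
\item $X$ is a projective variety of dimension $n$, with arbitrary singularities;
\item $\xi$ is a multivalued holomorphic map $X\to\CP^n$ whose branches differ by translations, called \emph{periods}, and $\xi_0=0$ defines an ample Cartier divisor $Y\subset X$;
\item $F$ is a nonzero torsion-free coherent sheaf on $X$.
\end{itemize}
For $k\ge 0$, let $M(k)$ consist of the germs at $x_0$ of holomorphic families $\psi(x,\cdot)$ of sections of $F$ over $X\setminus Y$ such that $\psi e^{-\langle x,\xi\rangle}$ extends to a family of sections of $F(kY)$ for each local branch of $\xi$. The BA-module is $M=\bigcup_k M(k)$. For instance, in \cite{N1} one has $\xi_i=-\partial\log\theta/\partial z_i$, and in \cite{MM} the $\xi_i$ are ratios of bilinear forms.

Our examples come from the following gluing construction. Put $S=\C[\xi_0,\dots,\xi_n]$. Take a projective variety $\widehat X$ of dimension $n$, a surjective morphism $\pi:\widehat X\to\CP^n$ of degree $N$, and a coherent sheaf $\widehat F$ of generic rank one. Consider the graded $S$-module
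\[
V=\bigoplus_k V_k,\qquad V_k=H^0\big(\widehat X,\widehat F\otimes\pi^*\cO_{\CP^n}(k)\big).
\]
For $j=1,\dots,g$, let $Z_j^\pm\subset\widehat X$ be hypersurfaces that $\pi$ maps isomorphically onto hyperplanes $H_j^\pm=\{h_j^\pm=0\}$ other than $\xi_0=0$, with $H_j^+=H_j^-+c_j$, $c_j\in\C^n$. Fix homomorphisms $\rho_j^\pm:\widehat F\to\cO_{Z_j^\pm}$. They induce maps $V\to S/(h_j^\pm)$, and we require an exact sequence of graded modules
\begin{equation}\label{seq}
0\longrightarrow S(-1)^N\longrightarrow V\xrightarrow{\ (\rho_j^-)\ }\bigoplus_{j=1}^g S/(h_j^-)\longrightarrow0 .
\end{equation}
Given $\Lambda_1,\dots,\Lambda_g\in\C$, let $M(k)$ be the set of $\psi=\xi_0^{-k}v\,\ex$, $v\in\cO\otimes V_k$, such that
\begin{equation}\label{glue}
(\rho_j^-\psi)(x,\xi)+\Lambda_j(\rho_j^+\psi)(x,\xi+c_j)=0,\qquad \xi\in H_j^-,\quad j=1,\dots,g,
\end{equation}
and again put $M=\bigcup_kM(k)$. Let $s_1,\dots,s_g$ be the basis of $V_0$ with $\rho_j^-s_i=\delta_{ij}$, and put
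\[
E_j=\Lambda_je^{\langle c_j,x\rangle},\qquad \tau(x)=\det\big(\delta_{ij}+E_j\,\rho_j^+s_i\big).
\]

\begin{theorem}\label{T1}
If \eqref{seq} is exact and $\tau(x_0)\ne0$, then the module $M$ defined by \eqref{glue} is free over $\cD$ of rank $N$ and has a basis in $M(1)$.
\end{theorem}

\begin{remark}
The theorem of \cite{MM} is the case $g=1$, $\widehat X=\CP^1\times\CP^{n-1}$, $\widehat F=\cO_{\widehat X}$. There $\pi$ is given by $n+1$ bilinear forms with no common zero \cite[Lemma~4]{MM}. The Segre ring $V$ is Cohen--Macaulay with Hilbert series $(1+(n-1)t)/(1-t)^{n+1}$. Hence $V\cong S\oplus S(-1)^{n-1}$, and \eqref{seq} holds with $N=n$. In the notation of \cite{MM}, $\tau=1-\Lambda e^{-cx}$. Neither simple eigenvalues of the gluing map nor general position is needed once the forms have no common zero.
\end{remark}

The difficulty is to make $g$ large while keeping $N=n$ and $\widehat X$ rational. This is the content of the next theorem.

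\begin{theorem}\label{T2}
Let $c_1,\dots,c_g\in\C^n\setminus\{0\}$ and $\Lambda_1,\dots,\Lambda_g\in\C^*$. Put $\tau=1+E_1+\dots+E_g$, and let $\tau(x_0)\ne0$. Assume one of the following:
\begin{itemize}\itemsep=0pt
\item[\rm(a)] $g\ge1$ is arbitrary, and no two of the $c_j$ are proportional;
\item[\rm(b)] $g=n$.
\end{itemize}
Then there are spectral data $(X,\xi,F)$, with $X$ rational, periods generated by the $c_j$, and $F$ of rank one, that have the following properties.
\begin{enumerate}\itemsep=0pt
\item[\rm1.] The BA-module is free of rank $n$, with a basis $\psi_1,\dots,\psi_n\in M(1)$ given by formula \eqref{basis}.
\item[\rm2.] In this basis the coefficients of all $D(\lambda)$, $\lambda\in A$, lie in $\C[E_1,\dots,E_g,\tau^{-1}]$.
\item[\rm3.] In every basis, the differential field generated over $\C$ by the coefficients of the $D(\lambda)$ contains $E_1,\dots,E_g$.
\end{enumerate}
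In case {\rm(b)} the sheaf $F$ can be taken to be a line bundle.
\end{theorem}

\begin{corollary}
Let $C\subset\C^n$ be a finitely generated subgroup not contained in a complex line. There is a rational spectral variety and an embedding $D:A\to{\rm Mat}(n,\cD)$ whose coefficients generate exactly the differential field $\C(e^{\langle c,x\rangle}:c\in C)$. If $C$ spans $\C^n$, then in no basis are all the coefficients constant along a common direction.
\end{corollary}

Indeed, choose generators of $C$ with $c_1,c_2$ linearly independent. Adding suitable integer combinations of $c_1,c_2$ to the others, we arrive at case (a). Note also that the coefficients have no singularities on ${\mathbb R}^n$ if $c_j\in{\mathbb R}^n$ and $\Lambda_j>0$. They are smooth and periodic if $c_j\in i{\mathbb Z}^n$ and $\sum|\Lambda_j|<1$.

\begin{theorem}\label{T3}
If the BA-module of spectral data $(X,\xi,F)$ is free of rank less than $n$, then it has a basis in which all the operators $D(\lambda)$ have constant coefficients.
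\end{theorem}

\begin{corollary}
The least rank of a free BA-module in $n$ variables that cannot be reduced to constant coefficients is $n$. It is attained on rational varieties, by operators that depend on all $n$ variables.
\end{corollary}

\begin{remark}\label{R2}
Theorem~\ref{T3} uses the fact that $\xi$ is defined at every point of $Y$. Some condition of this kind is necessary, because products of one-dimensional Baker--Akhiezer functions, and the constructions of \cite{CV,BK}, give scalar operators. Theorem~\ref{T2} does not cover period groups that lie in one line and need more than $n$ generators. In case (a) we do not claim that $F$ is locally free.
\end{remark}

\section{Proof of Theorem \ref{T1}}\label{S3}

We work over any $\C$-subalgebra $R\subset\cO$ that is closed under the $\partial_i$ and contains $E_1,\dots,E_g$ and $\tau^{-1}$. Define $M_R(k)$ and $M_R$ using $R\otimes V_k$ in place of $\cO\otimes V_k$.

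\begin{lemma}\label{L1}
The $R$-module $M_R(1)$ is projective of rank $N$. Every $R$-basis of it is a basis of $M_R$ over $R[\partial_1,\dots,\partial_n]$.
\end{lemma}

\begin{proof}
The module $M_R(k)$ is the kernel in degree $k$ of the $R[\xi_0]$-linear map
\[
\Phi:R\otimes V\to R\otimes\bigoplus_jS/(h_j^-),\qquad
\Phi_j(v)=(\rho_j^-v)(\xi_0,\xi)+E_j(\rho_j^+v)(\xi_0,\xi+\xi_0c_j).
\]
By \eqref{seq}, multiplication by $\xi_0$ is injective on both sides. Modulo $\xi_0$ the shifts disappear, and we obtain a homomorphism of modules over $\bar S=R[\xi_1,\dots,\xi_n]$,
\[
\bar\Phi:\ \bar V=R\otimes V/\xi_0V\longrightarrow\bigoplus_j\bar S/(h_j),\qquad h_j=h_j^-|_{\xi_0=0}.
\]
In degree zero it is bijective, since its determinant is $\tau$. Therefore $\bar\Phi$ is surjective, and by induction on the degree so is $\Phi$. The snake lemma gives $M_R(0)=0$ and
\[
\gr M_R=\bigoplus_{k\ge1}M_R(k)/M_R(k-1)\cong\ker\bar\Phi ,
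\]
where $\partial_i$ acts as multiplication by $\xi_i$.

By \eqref{seq}, $V$ is generated by the $s_j$ and by $N$ elements of degree one. The relations express $h_j^-s_j$ through the latter. This gives an exact sequence, defined over $\C$,
\[
0\to\bar S(-1)^g\to\bar S^g\oplus\bar S(-1)^N\to\bar V\to0 .
\]
Since $\tau$ is invertible, the middle term has a homogeneous basis $s'_1,\dots,s'_g,v'_1,\dots,v'_N$ such that $\bar\Phi$ sends $s'_j$ to the $j$th standard generator and sends every $v'_i$ to zero. The preimage $K$ of $\ker\bar\Phi$ is thus freely generated by the $g+N$ elements $h_js'_j$ and $v'_i$, all of degree one. So $K=\bar S\otimes_RK_1$.

The relations span a submodule $R^g\subset K_1$. Being defined over $\C$, it is a direct summand of the degree one part of the middle term, and hence of $K_1$. Consequently $M_R(1)\cong K_1/R^g$ is projective of rank $N$, and $\gr M_R=\bar S\otimes_RM_R(1)$. The second assertion follows by induction on the order of the pole.
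\end{proof}

For the local ring $R=\cO$ projective modules are free, and Theorem~\ref{T1} follows.

\section{Proof of Theorem \ref{T2}}\label{S4}

We first choose the module $V$, and then look for a rational variety that carries it.

\subsection{Logarithmic forms and the basis}

Choose linear forms $h_1,\dots,h_g$ in $\xi_1,\dots,\xi_n$, any $\min(g,n)$ of which are linearly independent, such that
\[
h_j(c_j)=0\ \text{ in case (a)},\qquad h_j(c_j)\ne0\ \text{ in case (b)}.
\]
In case (b) a general basis will do. In case (a) choose the forms one at a time, requiring in addition that $h_j(c_i)\ne0$ for $i\ne j$. The span of at most $n-1$ earlier forms cannot contain the annihilator of $c_j$, since none of them vanishes at $c_j$. So a general element of this annihilator can serve as $h_j$. Put $h_j^-=h_j$ and $h_j^+=h_j-h_j(c_j)\xi_0$.

Let $V^0$ be the $\C[\xi_1,\dots,\xi_n]$-module of rational $1$-forms generated by $d\xi_1,\dots,d\xi_n$ in degree one and by $s_j=dh_j/h_j$ in degree zero. Put $V=V^0[\xi_0]$. This is a torsion-free $S$-module of rank $n$. For a form $v=\sum a_i\,d\xi_i+\sum b_js_j$ with polynomial coefficients put
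\[
\res_jv=b_j\bmod h_j,\qquad \iota v=\sum a_i\xi_i+\sum b_j .
\]
These are well defined, being the residue along $H_j^-$ and the contraction with the Euler field. We take
\begin{equation}\label{rho}
\rho_j^-=\res_j,\qquad\rho_j^+=\iota\bmod h_j^+ .
\end{equation}
The forms without residues are the polynomial ones, so \eqref{seq} holds with $N=n$. Since $\iota s_i=1$, we get $\tau=\det(\delta_{ij}+E_j)=1+\sum E_j$.

Consider the functions
\begin{equation}\label{basis}
\psi_i=\ex d\xi_i-\partial_i\Bigg(\frac{\ex}{\tau}\sum_{j=1}^gE_j\frac{dh_j}{h_j}\Bigg),\qquad i=1,\dots,n .
\end{equation}
They satisfy
\begin{equation}\label{values}
\iota\psi_i=\partial_i\big(\tau^{-1}\ex\big),\qquad
\res_j\psi_i=-\Lambda_j\,\partial_i\big(\tau^{-1}e^{\langle x,\xi+c_j\rangle}\big).
\end{equation}
Hence \eqref{glue} holds, and $\psi_i\in M_R(1)$ for $R=\C[E_1,\dots,E_g,\tau^{-1}]$ and for $R=\cO$. The map $M_R(1)\to R^n$ that takes the coefficients of $\xi_1,\dots,\xi_n$ in $\iota v$ sends $\psi_i$ to $\tau^{-1}$ times the $i$th basis vector. A surjection between projective modules of rank $n$ is bijective. By Lemma~\ref{L1}, the $\psi_i$ form a basis of $M_R$ over $R[\partial_1,\dots,\partial_n]$.

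Now fix distinct numbers $u_1,\dots,u_g$. Let $P(u,\xi)$ be a bihomogeneous form on $\CP^1\times\CP^n$ of degree $n$ in $u$. Call $p\in\CP^n$ a \emph{base point} if $P(\cdot,p)\equiv0$. We say that $P$ \emph{realizes} $V$ if
\begin{itemize}\itemsep=0pt
\item[(i)] $P$ is irreducible and has no base points on the hyperplane $\xi_0=0$;
\item[(ii)] $\widehat X=\{P=0\}$ contains $Z_j^-=\{u_j\}\times H_j^-$ and $Z_j^+=\{\infty\}\times H_j^+$ for all $j$;
\item[(iii)] $V$ and the maps \eqref{rho} come from a sheaf $\widehat F$ on $\widehat X$ as in Section~\ref{S2}, with $\pi$ the second projection.
\end{itemize}
By Lemma~\ref{LA} in the Appendix, such a form gives spectral data with BA-module $M$, and $X$ is birational to $\widehat X$. Multiplication by $\lambda\in A$ preserves $M_R$. Properties 1 and 2 will therefore be proved once we find a realization with $\widehat X$ rational.

\subsection{The variety in case (a)}

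A square matrix depending on $u$ is called \emph{singular} if its determinant vanishes identically.

\begin{lemma}\label{L2}
Consider the space of $m\times m$ matrices in which $r$ given rows are constant and the other rows have degree at most one in $u$. The singular matrices have codimension at least $m-r+1$ in it. The same holds for columns.
\end{lemma}

\begin{proof}
For $r=0$ this is the theorem of Waterhouse \cite{W} that singular $m\times m$ pencils have codimension $m+1$. In general, linear dependence of the constant rows has codimension $m-r+1$. If they are independent, restrict the other rows to their common kernel. This gives an arbitrary pencil of size $m-r$, which is singular exactly when the original matrix is.
\end{proof}

In case (a) we have $H_j^+=H_j^-$; denote this hyperplane by $H_j$. Put $b=h_1\cdots h_g$. Let $Q=\bigoplus Q_k$ be the graded module of pencils $q(u)=\alpha+u\beta$, with $\alpha,\beta\in V^0$, such that
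\begin{equation}\label{Q}
\res_jq(u_j)=0\quad(j=1,\dots,g),\qquad \iota\beta\in(b).
\end{equation}
We set $q(\infty)=\beta$. Take $k$ so large that $Q_{k-1}$ and $Q_k$ generate the corresponding twists of the sheaf defined by $Q$ on $\CP^{n-1}$. Choose general $q_0\in Q_{k-1}$ and $q_1,\dots,q_n\in Q_k$, and define $P=P_1+\xi_0P_0$ by
\begin{equation}\label{P}
P\,d\xi_1\wedge\dots\wedge d\xi_n=b\,(q_1+\xi_0q_0)\wedge q_2\wedge\dots\wedge q_n .
\end{equation}
Since $s_j\wedge s_j=0$, the product of $b$ with any $n$ elements of $V$ is a polynomial form. Thus $P_0$ and $P_1$ are forms on $\CP^1\times\CP^{n-1}$.

\begin{lemma}
The form \eqref{P} realizes $V$, and $\widehat X$ is birational to $\CP^1\times\CP^{n-1}$.
\end{lemma}

\begin{proof}
For $p\in\CP^{n-1}$ put $J=\{j:h_j(p)=0\}$. Then $|J|\le n-1$, and the points with a given $J$ form a set of dimension $n-1-|J|$. Complete the $h_j$, $j\in J$, to a basis of linear forms by adding a form $y$ with $y(p)\ne0$ and further forms $y_l$. Near $p$ the sheaf defined by $V^0$ is free, with basis
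\[
d\log y,\qquad d\log(h_j/y)\quad(j\in J),\qquad d(y_l/y).
\]
In this basis $\iota$ is the coefficient of $d\log y$, and $\res_j$ is the coefficient of $d\log(h_j/y)$ modulo $h_j$. Up to local units, $P_1=\det(q_1,q_2,\dots,q_n)$ and $P_0=\det(q_0,q_2,\dots,q_n)$.

By the choice of $k$, the value of the column $q_i(u)$ at $p$ is subject only to the following restrictions. For $j\in J$, its coefficient of $d\log(h_j/y)$ is a multiple of $u-u_j$. If $J\ne\varnothing$, its coefficient of $d\log y$ is independent of $u$. After dividing the rows indexed by $J$ by $u-u_j$, we may apply Lemma~\ref{L2} with $r\le|J|+1$. So the condition $P_1(\cdot,p)\equiv0$ has codimension at least $n-|J|$ in the space of choices. This exceeds the dimension of the set of such $p$. Hence for a general choice $P$ has no base points on $\xi_0=0$.

The pairs $(u,p)$ with $h_j(p)=0$ and $u\in\{u_j,\infty\}$ for some $j$ form a set of codimension two in $\CP^1\times\CP^{n-1}$. At any other pair the values of $q_0,\dots,q_n$ are arbitrary vectors, so the condition $P_0=P_1=0$ has codimension two in the space of choices. For a general choice, therefore, $P_0$ and $P_1$ are coprime. Then $P$ is irreducible, and the formula $\xi_0=-P_1/P_0$ gives the birational equivalence. This proves (i).

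Let $\mathcal V$ be the sheaf on $\CP^n$ defined by $V$. Define $\widehat F$ by the exact sequence on $\CP^1\times\CP^n$
\[
0\to\cO(-1,-k)^n\xrightarrow{\ (q_1+\xi_0q_0,\;q_2,\;\dots,\;q_n)\ }\cO_{\CP^1}\boxtimes\mathcal V\to\widehat F\to0 .
\]
By Cramer's rule $P$ annihilates $\widehat F$. The determinant vanishes simply at the generic point of $\widehat X$, so $\widehat F$ has generic rank one. The sheaves $\cO(-1,m)$ have no cohomology. Therefore
\[
H^0(\widehat F(0,m))=H^0(\mathcal V(m))=V_m ,
\]
the last equality following from \eqref{seq}. By \eqref{Q}, the maps \eqref{rho} descend to surjections $\widehat F\to\cO_{Z_j^\pm}$. In particular $Z_j^\pm\subset\widehat X$. This proves (ii) and (iii).
\end{proof}

\subsection{The variety in case (b)}\label{Sb}

For $g=n$ the module $V$ is free with basis $s_1,\dots,s_n$, and (iii) follows from (i) and (ii). Indeed, let $\widehat F$ be the pullback of the line bundle $\cO_{\CP^1}(u_1+\dots+u_n-\infty)$. The kernel of $\cO(n-1,m)\to\widehat F(0,m)$ has degree $-1$ on $\CP^1$, so the module of sections is free with basis $1/(u-u_j)$. Identify $1/(u-u_j)$ with $s_j$. Then $\rho_j^-$ is the residue at $u_j$, and $\rho_j^+$ is the coefficient of $1/u$ at $u=\infty$.

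Let $T(\xi)$ be a lower triangular matrix of linear forms in $\xi_0,\dots,\xi_n$ with diagonal $h_1^+,\dots,h_n^+$, and let $W$ and $U$ be constant $n\times n$ matrices. Put
\[
\Pi(u,\xi)={\rm diag}(u-u_j)\,W\,T(\xi)+{\rm diag}(h_j)\,U,\qquad P=\det\Pi .
\]
Then $h_j$ divides $P(u_j,\xi)$, and $P(\infty,\xi)=\det W\prod h_j^+$. So (ii) holds.

\begin{lemma}
For general $T,W,U$ the form $P$ has no base points and is irreducible, and $\widehat X$ is birational to $\CP^1\times\CP^{n-1}$.
\end{lemma}

\begin{proof}
If $\det W\ne0$, a base point $p$ lies on some $H_i^+$. Put $J=\{j:h_j(p)=0\}$. Since $h_i^+$ involves $\xi_0$, the points of $\bigcup H_i^+$ with a given $J$ form a set of dimension at most $n-1-|J|$. It suffices to show that, for each such $p$, singularity of $\Pi(\cdot,p)$ has codimension at least $n-|J|$ in the space of triples $(T,W,U)$.

The condition that $T(p)$ has corank $s\ge1$ has codimension at least $s-1$. To see this, pass to the Schur complement of the block with nonzero diagonal entries. It is an arbitrary strictly triangular matrix, and corank $s$ forces at least $s-1$ zeros on its first subdiagonal.

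Fix $T(p)$ of corank $s$. Then $WT(p)$ is an arbitrary matrix vanishing on $\ker T(p)$. The rows of $\Pi$ indexed by $J$ are, up to the factors $u-u_j$, rows of $WT(p)$. Their dependence has codimension at least $n-s-|J|+1$. If they are independent, restrict the other rows to their common kernel, which contains $\ker T(p)$. The result is an arbitrary pencil of size $n-|J|$ with $s$ constant columns. By Lemma~\ref{L2} it is singular in codimension at least $n-|J|-s+1$. Adding $s-1$ gives the required bound.

If $P$ were reducible, it would have a factor of positive degree in $\xi$ and of degree less than $n$ in $u$. This factor has at most $n$ coefficients. They have a common zero in $\CP^n$, which would be a base point.

Consider the map $(u,\xi)\mapsto(u,\ker\Pi)\in\CP^1\times\CP^{n-1}$ on the open subset of $\widehat X$ where $\Pi$ has corank one. Its fibre over $(u,t)$ is open in the linear space $\{\xi:\Pi(u,\xi)t=0\}$. So the map is birational as soon as one fibre is a single point. Fix $u\ne u_1,\dots,u_n$ and $t=(1,\dots,1)^\top$. It is an open condition on $(T,W,U)$ that the equations $\Pi(u,\xi)t=0$ define a single point at which $\Pi$ has corank one. This condition holds when $W=I$, $T$ is diagonal and $\ker U=\C t$: the equations are then $h_1^+=\dots=h_n^+=0$, and at their solution $\Pi={\rm diag}(h_j(c_j))\,U$. Hence it holds for general $T,W,U$.
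\end{proof}

The last part of Lemma~\ref{LA} shows that $F$ is a line bundle in this case.

\subsection{The field of coefficients}

It remains to prove property 3. Let $\mathbb K$ be the fraction field of $\cO$. Let $\varphi_1,\dots,\varphi_n$ be any basis of $M$, and let $\Bbbk\subset\mathbb K$ be the differential field generated by the coefficients of the operators in this basis. The space $M'=\bigoplus_l\Bbbk[\partial_1,\dots,\partial_n]\varphi_l$ is stable under $A$, and $\mathbb K\otimes_\Bbbk M'=\mathbb K\otimes_\cO M$.

Fix $j$. The map $\rho_j^+$ is $\cD$-linear, and by \eqref{values} it is nonzero on $M$. So $\rho_j^+\varphi\ne0$ for some basis element $\varphi$. The module $\mathbb K\otimes_\cO M$ is torsion-free of rank one over $\mathbb K\otimes_\C A$. Hence $\varphi$ and $\partial_i\varphi$ are linearly dependent over this ring. Expanding the coefficients of a relation in a $\Bbbk$-basis of $\mathbb K$, we obtain
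\begin{equation}\label{rel}
f_i\,\partial_i\varphi=f_i'\,\varphi,\qquad f_i,f_i'\in\Bbbk\otimes_\C A,\quad f_i\ne0 .
\end{equation}
Write $\varphi=\sum_\mu a_\mu(x)w_\mu\,\ex$ with finitely many linearly independent $w_\mu\in\xi_0^{-m}V_m$. Trivialize $\widehat F$ on a dense open set $X^\circ\subset\widehat X$ on which $\xi_0\ne0$ and all $f_i(p)\ne0$. Since $V$ is torsion-free, the $w_\mu$ become linearly independent functions on $X^\circ$. For $p\in X^\circ$ put $a_p=\sum a_\mu w_\mu(p)\in\mathbb K$. By \eqref{rel}, $\partial_ia_p\in\Bbbk a_p$ for all $i$.

Nonzero elements $y_l\in\mathbb K$ whose logarithmic derivatives lie in $\Bbbk$, and whose pairwise ratios do not, are linearly independent over $\Bbbk$. Indeed, take a shortest relation $y_1=\sum_{l>1}b_ly_l$ and apply $\partial_i-\partial_iy_1/y_1$. The resulting relation is shorter, so it is trivial. This means that each $b_ly_l/y_1$ is constant, a contradiction.

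All the $a_p$ lie in the finite-dimensional span of the $a_\mu$. They therefore lie in finitely many lines $\Bbbk y_l$. Each condition $a_p\in\Bbbk y_l$ is Zariski closed in $p$, and $X^\circ$ is irreducible. So all $a_p$, and hence all $a_\mu$, lie in one line $\Bbbk y$. Now \eqref{glue} reads
\[
\sum_\mu\frac{a_\mu}{y}\,(\rho_j^-w_\mu)(\xi)+E_j\sum_\mu\frac{a_\mu}{y}\,(\rho_j^+w_\mu)(\xi+c_j)=0 .
\]
At a general point $\xi\in H_j^-$ both sums belong to $\Bbbk$, and the second is nonzero. Thus $E_j\in\Bbbk$, and Theorem~\ref{T2} is proved.

\section{Proof of Theorem \ref{T3}}\label{S5}

On $Y$ all branches of $\xi$ agree and define a morphism $\sigma:Y\to\CP^{n-1}$ with $\sigma^*\cO(1)=\cO_Y(Y)$. Since $Y$ is ample, $\sigma$ is finite. Its degree is $d=Y^n$.

\subsection{Vanishing of the periods}

An equidimensional scheme is \emph{connected in codimension one} if it cannot be disconnected by removing a closed subset of codimension at least two. We use two classical results.
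\begin{itemize}\itemsep=0pt
\item A connected equidimensional projective scheme satisfying Serre's condition $S_2$ is connected in codimension one \cite{H}.
\item Let $Z$ be an equidimensional projective scheme of dimension at least two that is connected in codimension one. If a section of an ample line bundle vanishes on no component of $Z$, then its zero set is connected in codimension one. This is Grothendieck's connectedness theorem \cite[Expos\'e XIII]{G}; see also \cite[Chapter 3]{FOV}.
\end{itemize}
The next proof follows \cite{GL}, allowing $Y$ to be reducible and nonreduced.

\begin{lemma}\label{L5}
If $X$ satisfies $S_2$ and $d<n$, then $\xi$ is single-valued.
\end{lemma}

\begin{proof}
Otherwise the periods form a nonzero free Abelian group, so $X$ has a connected unramified double covering $X'$. By the two results above, the preimage $Y'$ of $Y$ is connected in codimension one. The induced map $\sigma':Y'\to\CP^{n-1}$ has degree $2d$.

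Let $e(y)$ be the local degree of $\sigma'$ at $y$, that is, the rank of the analytic local ring of $Y'$ at $y$ over that of $\CP^{n-1}$ at $\sigma'(y)$. The sum of $e$ over any fibre is $2d$. For a fibre close to that of $y_0$, the sum of $e$ over its points near $y_0$ is $e(y_0)$. Since $Y'\to Y$ is a local isomorphism, $1\le e\le d$.

We construct irreducible closed sets $T_l\subset Y'$, $0\le l\le n-1$, such that $\dim T_l\ge n-1-l$ and $e\ge l+1$ on $T_l$. For $l=n-1$ this contradicts $d<n$. Let $T_0$ be a component of $Y'$. Suppose that $T=T_l$ is given, with $l<n-1$, and put $Z=Y'\times_{\CP^{n-1}}T$.

Form the affine cones over $Y'_{\rm red}$ and $T$ with respect to $\sigma'^*\cO(1)$. The projectivization of their product has pure dimension $n+\dim T$ and is connected in codimension one. The set $Z$ is cut out in it by the $n$ equations $\xi_i\otimes1=1\otimes\xi_i$. Since $\dim Z=\dim T\ge1$, each equation lowers the dimension of every component by one. So $Z$ is equidimensional and connected in codimension one.

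The diagonal $\Delta\cong T$ is a component of $Z$, and $Z\ne\Delta$ because $e<2d$. Hence another component $Z_1$ meets $\Delta$ in dimension $\dim T-1$. Near any point $(t_0,t_0)$ of the intersection there are points $(y,t)\in Z_1$ with $y\ne t$. Thus $e(t_0)\ge e(t)+e(y)\ge l+2$. Take for $T_{l+1}$ a component of $Z_1\cap\Delta$ of maximal dimension.
\end{proof}

\subsection{Reduction to constant coefficients}

The local functions $\ex$ define a line bundle $L$ on $\C^n\times X$, with transition functions $e^{\langle x,c\rangle}$ for periods $c$. The module $M(k)$ consists of the sections of $F(kY)\otimes L$ near $\{x_0\}\times X$. We apply the relative Serre theorems of Grauert and Remmert \cite[Chapter IV]{BS}. They show that each $M(k)$ is finitely generated over $\cO$, and that for large $k$
\begin{equation}\label{grk}
M(k)/M(k-1)=H^0\big(\{x_0\}\times Y,\ (F(kY)\otimes L)|_{\C^n\times Y}\big).
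\end{equation}
Since $\sigma$ is finite, they also show that $\gr M$ is finitely generated over $\gr\cD=\cO[\xi_1,\dots,\xi_n]$. Its rank is the rank of $\sigma_*(F|_Y)$, which is $d\operatorname{rk}F$. This rank does not depend on the good filtration, so it equals the rank of the free module $M$. Therefore $d<n$.

Let $F_2\supset F$ be the sheaf of sections of $F$ defined outside subsets of codimension two. The same operation applied to $\cO_X$ defines a finite birational map $X_2\to X$, where $X_2$ satisfies $S_2$, and $F_2$ is a torsion-free coherent sheaf on $X_2$. By Lemma~\ref{L5}, a branch of $\xi$ is a morphism $X_2\to\CP^n$. It is finite because $Y$ is ample. So $B=H^0(X\setminus Y,F_2)$ is a finitely generated torsion-free module over $\C[\xi]=\C[\xi_1,\dots,\xi_n]$. Identifying $\xi_i$ with $\partial_i$, we can write the BA-module of $F_2$ as
\begin{equation}\label{M2}
M_2=(\cO\otimes_\C B)\,\ex\cong\cD\otimes_{\C[\xi]}B .
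\end{equation}
The ring $\cD$ is free over $\C[\xi]$ on either side. In particular, $M_2$ embeds in a free $\cD$-module.

We claim that $M=M_2$. Replacing $F$ by $F_2\cap\bigcup_kF(kY)$ changes neither $M$ nor $F_2$. We may therefore assume that a local equation of $Y$ is a nonzerodivisor on $G=F_2/F$. Then $G|_Y$ has support of dimension at most $n-3$. Give $M_2/M$ the quotient filtration. By \eqref{grk}, in large degrees $\gr(M_2/M)$ is a subquotient of the module of sections of the twists of $G|_Y$. So $\gr(M_2/M)$ is annihilated by an ideal of $\C[\xi]$ of height at least two. Consequently ${\rm Ext}^i_{\gr\cD}(\gr(M_2/M),\gr\cD)=0$ for $i=0,1$. For a good filtration, $\gr{\rm Ext}^i_\cD(\,\cdot\,,\cD)$ is a subquotient of ${\rm Ext}^i_{\gr\cD}(\gr\,\cdot\,,\gr\cD)$ \cite[Appendix D]{HTT}. Hence
\[
{\rm Hom}_\cD(M_2/M,\cD)={\rm Ext}^1_\cD(M_2/M,\cD)=0 .
\]
Since $M$ is free, the vanishing of ${\rm Ext}^1$ splits the inclusion $M\subset M_2$. Thus $M_2/M$ embeds in a free module, and the vanishing of ${\rm Hom}$ gives $M_2/M=0$.

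Now \eqref{M2} yields ${\rm Ext}^i_{\C[\xi]}(B,\C[\xi])\otimes_{\C[\xi]}\cD={\rm Ext}^i_\cD(M,\cD)=0$ for all $i>0$. So $B$ is projective, and by the Quillen--Suslin theorem it is free. Let $b_1,\dots,b_N$ be a basis of $B$. The functions $b_i\ex$ form a basis of $M$. Each $\lambda\in A$ acts on $B$ by a matrix of polynomials in $\xi$, and $D(\lambda)$ is that matrix with $\xi_i$ replaced by $\partial_i$. This proves Theorem~\ref{T3}.

\section{Example}\label{S6}

Let $g=n$, $h_j=\xi_j$ and $\Lambda_j=1$, and let $c_1,\dots,c_n$ be the standard basis of $\C^n$. Define $\widehat X$ by
\[
\sum_{j=1}^n\frac{\xi_j(\xi_j-\xi_0)^{n-1}}{u-u_j}=\prod_{j=1}^n(\xi_j-\xi_0).
\]
After clearing denominators we get a form of degree $n$ in $u$ that satisfies (ii). A base point with $\xi_0=0$ would have $\xi_j^n=0$ for all $j$, so there are none. In the coordinates $\xi_0$, $y_j=\xi_j-\xi_0$ the equation becomes
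\[
\xi_0\sum_j\frac{y_j^{n-1}}{u-u_j}=y_1\cdots y_n-\sum_j\frac{y_j^n}{u-u_j}.
\]
With denominators cleared, it is linear in $\xi_0$ with coprime coefficients. So $\widehat X$ is irreducible and rational, and by the first paragraph of Subsection~\ref{Sb} the form realizes $V$.

Put $p_j=e^{x_j}/(1+e^{x_1}+\dots+e^{x_n})$. The basis \eqref{basis} is
\[
\psi_i=(\xi_i-p_i)\Bigg(\frac1{u-u_i}-\sum_{j=1}^n\frac{p_j}{u-u_j}\Bigg)\ex .
\]
The functions $\lambda_k=\xi_k(\xi_k-1)$ take equal values at glued points, so they belong to $A$. The corresponding commuting operators are
\[
[D(\lambda_k)]_{il}=\delta_{il}\big(\partial_k^2-\partial_k\big)+2\delta_{kl}\,\partial_i\circ p_k,\qquad k=1,\dots,n .
\]
To verify this, write $\psi_i=\xi_is_i\ex-\partial_i\chi$ with $\chi=\sum_jp_js_j\ex$. The identity $\partial_kp_j=p_k(\delta_{jk}-p_j)$ gives $(\partial_k^2-\partial_k-\lambda_k)\chi=2p_k\psi_k$, and the formula follows. The ring $A$ also contains functions that depend on $u$, such as $\xi_1\cdots\xi_n\cdot\xi_k(\xi_k-1)^{n-1}/(u-u_k)$. All the operators $D(\lambda)$ are smooth on ${\mathbb R}^n$.

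\appendix
\section{The algebraic structure of the glued varieties}

\begin{lemma}\label{LA}
Suppose that $P$ realizes $V$. Then the module defined by \eqref{glue}, with its filtration, is the BA-module of spectral data $(X,\xi,F)$, where $X$ is birational to $\widehat X$, the periods are generated by the $c_j$, and $F$ has rank one. If $P$ has no base points and $\widehat F$ is the line bundle of Subsection~\ref{Sb}, then $F$ is a line bundle.
\end{lemma}

\begin{proof}
Put $H=\bigcup H_j^+$. The subschemes $\{\infty\}\times H,Z_1^-,\dots,Z_g^-$ of $\widehat X$ are pairwise disjoint. Map their union onto $H$, using $\pi$ on the first and $\pi+c_j$ on $Z_j^-$. This map is finite. By Ferrand's theorem \cite[Th\'eor\`eme 5.4]{F}, a projective scheme can be pinched along a finite map from a closed subscheme to a projective scheme. We obtain a complete variety $X_1$ and a finite birational morphism $\nu:\widehat X\to X_1$. The local functions on $X_1$ are those on $\widehat X$ that agree at identified points.

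Near a point of $H\subset X_1$ define $\xi$ to be $\pi$ on the branch through $\{\infty\}\times H$, and $\pi+c_j$ on the branch through $Z_j^-$. Elsewhere put $\xi=\pi$. These holomorphic maps differ by translations, so they define a multivalued map $X_1\to\CP^n$. Its periods are integer combinations of the $c_j$, and a path joining identified points of $Z_j^-$ and $Z_j^+$ gives the period $c_j$. Let $Y_1$ be the Cartier divisor $\xi_0=0$. Let $F_1\subset\nu_*\widehat F$ be the coherent subsheaf defined by the conditions $(\rho_j^-v)(\xi)+\Lambda_j(\rho_j^+v)(\xi+c_j)=0$.

By (i), the map $Y_1\to\CP^{n-1}$ is finite, so $\cO_{Y_1}(Y_1)$ is ample. For large $m$ the maps
\[
H^1(\cO_{X_1}((m-1)Y_1))\to H^1(\cO_{X_1}(mY_1))
\]
are therefore surjective, and eventually bijective. Then all sections of $\cO_{Y_1}(mY_1)$ lift to $X_1$, and $\cO_{X_1}(mY_1)$ is generated by global sections. Let $\gamma:X_1\to X$ be the Stein factorization of the resulting morphism. It contracts exactly the images of the curves $\CP^1\times\{p\}$, where $p$ is one of the finitely many base points. In particular it is an isomorphism near $Y_1$, and $Y=\gamma(Y_1)$ is an ample Cartier divisor on the projective variety $X$. The branches of $\xi$ are locally constant on the fibres of $\gamma$. Hence they are single-valued near each fibre and descend to $X$. Put $F=\gamma_*F_1$.

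The global sections of $F(kY)$ lie in $V_k$. As $V$ is torsion-free and $Y$ is ample, $F$ is torsion-free. Sections of $F$ over $X\setminus Y$ are the sections of $\widehat F$ over $\xi_0\ne0$ that satisfy \eqref{glue}. The condition along $Y$ in the definition of $M(k)$ says that $\xi_0^k\psi e^{-\langle x,\xi\rangle}\in\cO\otimes V_k$; here the gluing conditions extend to $\xi_0=0$ by continuity. So the two definitions of $M(k)$ agree.

If there are no base points, then $X=X_1$. The line bundle of Subsection~\ref{Sb} is trivialized over $\{\infty\}\times H$ by the coefficient of $1/u$, and over $Z_j^-$ by $-\Lambda_j^{-1}\rho_j^-$. Near a fibre of $\nu$ over $H$, choose a section equal to $1$ in all these trivializations. It generates $F_1$ freely there.
\end{proof}

\end{document}
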